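\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dg}{dg}

\title{Non-perturbative information geometry of $\phi^4$ theory\\ in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The information geometry of a Euclidean field theory is encoded in its divergence functional, which is usually evaluated by steepest descent. We control this approximation rigorously for renormalized $\phi^4$ theory in two and three dimensions. At weak coupling $g$, the Fisher information metric and the divergence functional equal their one-loop values up to a relative error $O(g^2)$. At any coupling with bounded susceptibility, they agree with their classical values up to constant factors. Both statements are uniform in the lattice spacing, the volume and the field expectation value, which may be arbitrarily large and irregular. In the continuum limit, sources and expectation values are then global analytic coordinates on the Sobolev spaces of order $-1$ and $+1$, and the geometry is complete with bounded curvature. The proof uses a comparison principle for the exact flow equation of the Fisher metric.
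\end{abstract}

\section{Introduction}

A Euclidean quantum field theory with a source $J$ defines an exponential family of probability distributions, and so it carries the structures of information geometry \cite{Amari}. Floerchinger \cite{F1} has worked out this correspondence. The connected two-point function is the Fisher metric, sources and expectation values $\Phi$ are dual affine coordinates, and the geometry is generated by a divergence functional $D[\Phi\|\Phi']$. This functional has a steepest descent approximation \cite{F1} and obeys an exact flow equation \cite{F2}.

The treatment in ref.\ \cite{F1} is heuristic and sets renormalization aside. It leaves open whether the geometry survives the removal of the cutoff, on which spaces it lives, and how accurate steepest descent is. These are global questions. They concern all sources, including large and inhomogeneous ones of varying sign.

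We answer them here for $\phi^4$ theory in $d=2$ and $d=3$ dimensions. Let $H[\Phi]=-\Delta+\sigma+3\lambda\Phi^2$ be the Hessian of the classical action with a finite squared mass $\sigma>0$. We prove that the Hessian of the exact effective action satisfies the operator inequalities
\begin{equation}
\pm\big(\Gamma^{(2)}[\Phi]-\Gamma^{(2)}_{\text{one-loop}}[\Phi]\big)\preceq Kg^2H[\Phi],
\qquad
\kappa^{-1}H[\Phi]\preceq\Gamma^{(2)}[\Phi]\preceq\kappa H[\Phi].
\label{intro}
\end{equation}
The first holds at weak coupling and the second whenever the susceptibility is bounded. The constants do not depend on $\Phi$, the cutoff or the volume.

Let us compare this with earlier rigorous work. Glimm and Jaffe \cite{GJ} constructed the Legendre transform near the vacuum. Ziebell \cite{Ziebell} derived the flow equation of the effective action for regularized theories and raised the question of error estimates for its approximate solutions. The infrared bound \cite{FSS} needs reflection positivity, which a general source destroys. Skeleton inequalities \cite{BFS} control the two-point function at vanishing source. Quartic tail bounds \cite{HS} and semiclassical limits on a fixed torus \cite{GST,KM} are also known, but they do not bound the metric uniformly in the source.

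The closest result is due to Bauerschmidt and Dagallier \cite{BD}. They combined the correlation inequality of Ding, Song and Sun \cite{DSS} with a flow in the mass to prove log-Sobolev inequalities. Their argument gives $\Gamma^{(2)}[\Phi]\succeq1/\chi$ for all $\Phi$, with $\chi$ the susceptibility. This bound contains neither the kinetic term nor the interaction. In the other direction one has the Cram\'er-Rao bound $\Gamma^{(2)}\preceq\langle S^{(2)}\rangle$, whose right-hand side diverges with the cutoff for $d=3$. To our knowledge, neither statement in \eqref{intro} was known.

We use the flow equations of Polchinski and Wetterich \cite{Polchinski,Wetterich} in the probabilistic form known as stochastic localization \cite{Eldan,BBD}. Covariance bounds have been propagated along this flow before \cite{BBD,AKV}, and a maximum principle for it has been used to prove correlation inequalities \cite{ABBD}. The new step is to turn the renormalized one-loop metric, in an arbitrary background, into upper and lower barriers for the exact flow.

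Section \ref{sec:setup} defines the theory and section \ref{sec:bounds} states the two bounds. The comparison principle is derived in section \ref{sec:flow}. Sections \ref{sec:classical} and \ref{sec:residual} estimate by how much the one-loop metric fails to solve the flow equation. The proofs are completed in sections \ref{sec:weak} and \ref{sec:strong}. We turn to the divergence functional in section \ref{sec:divergence} and to the continuum geometry in section \ref{sec:continuum}, and conclude in section \ref{sec:conclusions}.

\section{Euclidean $\phi^4$ theory}
\label{sec:setup}

We work on a periodic cubic lattice in $d\in\{2,3\}$ dimensions, with spacing $\epsilon$ and side length $\ell$. We write $\int_x=\epsilon^d\sum_x$, $(f,h)=\int_xf_xh_x$ and $\|f\|^2=(f,f)$. With the nearest-neighbour Laplacian $\Delta$ we set $\|\nabla f\|^2=(f,-\Delta f)$.

Operators act as $(Ff)_x=\int_yF_{xy}f_y$, and functions act by multiplication. The function $x\mapsto F_{xx}$ is called $\dg F$. Note that $F_{xy}^2$ is the square of a kernel, while $(F^2)_{xy}$ is the kernel of a square. Inequalities between quadratic forms are written with $\preceq$. The operator $F\circ F'$ has the kernel $F_{xy}F'_{xy}$. By the Schur product theorem,
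\begin{equation}
\pm Y\preceq F,\quad\pm Y'\preceq F'\qquad\Longrightarrow\qquad\pm\,Y\circ Y'\preceq F\circ F'.
\label{schur}
\end{equation}

The action, with $\lambda>0$ and bare squared mass $r\in\mathbb R$, and the probability density are
\begin{equation}
S_r[\phi]=\frac12\|\nabla\phi\|^2+\frac r2\|\phi\|^2+\frac\lambda4\int_x\phi_x^4,
\qquad
p[\phi,J]=e^{-S_r[\phi]+(J,\phi)-W[J]}.
\end{equation}
On the lattice this is a regular exponential family of full support, so $J\mapsto\Phi=W^{(1)}[J]$ is a diffeomorphism onto the space of all fields. Let $\Gamma$ be the Legendre transform of $W$. The Fisher metric is $G=W^{(2)}$ in source coordinates and $P=\Gamma^{(2)}=G^{-1}$ in expectation value coordinates.

We use the following correlation inequalities. For every source $J$ and all $r\ge r_0$,
\begin{equation}
0\le G_{xy}[r,J]\le G_{xy}[r,0]\le G_{xy}[r_0,0].
\label{dss}
\end{equation}
The first is the FKG inequality and the last follows from the second Griffiths inequality \cite{SG}. The middle one is the Ding-Song-Sun inequality \cite{DSS}, stated for $\phi^4$ theory in section 2 of ref.\ \cite{BD}. With the susceptibility $\chi(r)=\int_yG_{xy}[r,0]$, they imply $G[r,J]\preceq\chi(r_0)$. For $r>0$ we also have the Brascamp-Lieb bound $G\preceq1/r$ \cite{BL}.

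To renormalize, let $C=C_\sigma=(-\Delta+\sigma)^{-1}$ and choose the usual counterterms \cite{BFS,BD},
\begin{equation}
r(\sigma)=\sigma-3\lambda C_{xx}+6\lambda^2\int_yC_{xy}^3.
\end{equation}
The dimensionless coupling is $g=3\lambda\sigma^{(d-4)/2}$. We will need the derivative
\begin{equation}
r'(\sigma)=1+3\lambda c_2-18\lambda^2c_3,\qquad c_2=\int_yC_{xy}^2,\qquad c_3=\int_yC_{xy}^2(C^2)_{xy}\le c_2^2.
\label{rprime}
\end{equation}

\section{Bounds on the Fisher information metric}
\label{sec:bounds}

The classical metric and the classical propagator in the background $\Phi$ are
\begin{equation}
H=H_\sigma[\Phi]=-\Delta+\sigma+3\lambda\Phi^2,\qquad L=H^{-1}.
\end{equation}
In particular $H_0=H-\sigma$. The renormalized one-loop action and its Hessian are
\begin{align}
\hat\Gamma[\Phi]&=S_\sigma[\Phi]+\tfrac12\Tr\{\ln H+\ln C\}-\tfrac32\lambda C_{xx}\|\Phi\|^2,\label{oneloop}\\
\hat P[\Phi]&=H-3\lambda\dg(C-L)-18\lambda^2\,\Phi\,(L\circ L)\,\Phi.
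\end{align}

\begin{theorem}\label{thm1}
There are numerical constants $g_0,K>0$ with the following property. Let $r=r(\sigma)$, $\sigma\ell^2\ge1$ and $g\le g_0$. Then, for every lattice spacing and every $\Phi$,
\begin{equation}
\pm\big(P[\Phi]-\hat P[\Phi]\big)\preceq Kg^2H_\sigma[\Phi].
\label{main1}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\lambda>0$ and $\mu\in\mathbb R$ be arbitrary, $r=r(1)+\mu$ and $\ell\ge1$, and suppose that $\chi(r)\le\bar\chi$. There is a constant $\kappa$, depending only on $\lambda$, $\mu$ and $\bar\chi$, such that for every $\Phi$
\begin{equation}
\kappa^{-1}H_1[\Phi]\preceq P[\Phi]\preceq\kappa H_1[\Phi].
\label{main2}
\end{equation}
\end{theorem}

The error in \eqref{main1} is of two-loop order. The hypothesis of theorem \ref{thm2} is necessary, since \eqref{main2} at $\Phi=0$ gives $\chi\le\kappa$. It holds uniformly in $\epsilon$ and $\ell$ throughout the high-temperature phase, which is defined by this property. On a fixed torus it holds uniformly in $\epsilon$ for all $\lambda$ and $\mu$, see section 1 of ref.\ \cite{BD}.

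\section{Flow equation and comparison principle}
\label{sec:flow}

Let $e_i$ be an orthonormal basis of lattice functions and $\Delta_J$ the corresponding Laplacian on source space. We differentiate the identity $\partial_rW+\frac12\Delta_JW+\frac12\|\Phi\|^2=0$ once and twice with respect to $J$. This gives
\begin{equation}
\mathcal L\Phi=0,\qquad\mathcal LG=-G^2,\qquad\mathcal L=\partial_r+(\Phi,\nabla_J)+\tfrac12\Delta_J.
\label{flow}
\end{equation}
The operator $\mathcal L$ generates the diffusion $dJ=\Phi\,dr+dZ$, where $Z$ is a standard Brownian motion and $r$ plays the role of time. The drift is Lipschitz by \eqref{dss}. Along this diffusion, $d\Phi=G\,dZ$.

On functions of $r$ and $\Phi$ one has $\mathcal L=\partial_r+\frac12\sum_i\delta_i^2$. Here $\delta_i$ is the derivative with respect to $\Phi$ in the direction $Ge_i$, and this direction is held fixed in second derivatives. For a smooth family $Q[r,\Phi]$ of positive definite operators, the product rule gives
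\begin{equation}
\mathcal LQ^{-1}+Q^{-2}=-Q^{-1}\mathcal R[Q]Q^{-1},\qquad
\mathcal R[Q]=\mathcal LQ-1-\sum_i(\delta_iQ)Q^{-1}(\delta_iQ).
\label{residual}
\end{equation}
We call $\mathcal R[Q]$ the residual of $Q$. It vanishes for the exact metric $P$.

\paragraph{Comparison principle.} \emph{Let $Q$ be bounded below by a positive constant for $r\in[r_0,r_1]$ and all $\Phi$. If $\mathcal R[Q]\preceq0$ there, and $P\preceq Q$ at $r_1$ for all $\Phi$, then $P\preceq Q$ at $r_0$ for all $\Phi$. The same holds with these three inequalities reversed.}

\medskip
To prove this, put $F=G-Q^{-1}$ and $V=\frac12(G+Q^{-1})$. Both are bounded, and
\begin{equation}
\mathcal LF=-VF-FV+Q^{-1}\mathcal R[Q]Q^{-1}.
\end{equation}
Start the diffusion at $r_0$ from any source, and solve $dU/dr=VU$ along it with $U(r_0)=1$. By It\^o's formula, the bounded process $U^TFU$ has the drift $U^TQ^{-1}\mathcal R[Q]Q^{-1}U\preceq0$. Its quadratic form on any fixed vector is therefore a supermartingale, and $F(r_0)\succeq\mathbb E[U^TFU](r_1)\succeq0$. Inverting $G\succeq Q^{-1}$ gives the claim. In the reversed case one has a submartingale.

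\section{The classical propagator in a background field}
\label{sec:classical}

In this section and the next we rescale lengths and fields so that $\sigma=1$ at the point considered, after derivatives with respect to $\sigma$ have been taken. Then $g=3\lambda$ and $\ell\ge1$, while $\epsilon$ is arbitrary. The letter $c$ and the symbol $O$ refer to numerical constants. With $u=\sqrt{3\lambda}\,\Phi$ we have $H_0=-\Delta+u^2$ and
\begin{equation}
\hat P=H-g\pi,\qquad\pi=k+2u(L\circ L)u,\qquad k=\dg(C-L).
\end{equation}
For a test function $v$ we abbreviate
\begin{equation}
a^2=(v,H_0v),\qquad N^2=(v,Hv).
\end{equation}
The distinction between these norms matters. For $d=3$, an error of size $g^2N^2$ in the flow equation would integrate to a logarithmically divergent mass, whereas an error $g^2aN$ does not.

\subsection{Heat kernel estimates}

The kernel $p_\tau$ of $e^{\tau\Delta}$ is bounded by its diagonal value, and its Fourier sum gives $p_\tau\le c(1+\tau^{-3/2})$. Since $C=\int_0^\infty e^{-\tau}p_\tau\,d\tau$, we have $\int_yC_{xy}=1$ and $c_2\le c$. Bounding the factor with the larger time in $C_{xy}^2$ by its maximum yields $C_{xy}^2\le c\int_0^\infty\tau^{-1/2}e^{-\tau}(p_\tau)_{xy}\,d\tau$. With $1-e^{\tau\Delta}\preceq-\tau\Delta$ we obtain
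\begin{equation}
\int_{x,y}C_{xy}^2(v_x-v_y)^2\le c\|\nabla v\|^2.
\label{gradient}
\end{equation}

By the Feynman-Kac formula, the kernel of $T_\tau=e^{-\tau H_0}$ lies between $0$ and $p_\tau$. Together with the resolvent identity this gives
\begin{equation}
0\le L_{xy}\le C_{xy},\qquad(Lu^2L)_{xy}\le(C-L)_{xy},\qquad(L^2)_{xy},\ (L^3)_{xy}\le c_2.
\label{pointwise}
\end{equation}
Define the non-negative functions $n_x=\int_y(C_{xy}^2-L_{xy}^2)$ and $\bar k_x=\int_yL_{xy}k_y$. We claim that
\begin{equation}
\int_x(k_x+n_x+\bar k_x)\,v_x^2\le ca^2.
\label{hardy}
\end{equation}

To see this, let $q_\tau=1-T_\tau1\ge0$. Since $T_\tau$ has a symmetric non-negative kernel,
\begin{equation}
\int_xq_\tau v^2\le(v,(1-T_\tau)v)\le\tau a^2.
\label{killing}
\end{equation}
Moreover,
\begin{equation}
(p_{2\tau}-T_{2\tau})_{xx}=\int_y\big[(p_\tau)_{xy}^2-(T_\tau)_{xy}^2\big]\le c(1+\tau^{-3/2})\,q_\tau(x).
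\end{equation}
Integration over $\tau$ gives $k\le c\int_0^\infty e^{-2\tau}(1+\tau^{-3/2})q_\tau\,d\tau$, and the same bound with an extra factor $\tau$ for $n$. For $\bar k$ we use in addition
\begin{equation}
\int_yL_{xy}q_\tau(y)=\int_0^\infty e^{-t}\big(q_{t+\tau}(x)-q_t(x)\big)dt\le(e^\tau-1)\int_0^\infty e^{-t}q_t(x)\,dt.
\end{equation}
In all three cases \eqref{killing} leaves convergent integrals, which proves \eqref{hardy}. Since $\|L\circ L\|\le c_2$, it follows that
\begin{equation}
0\preceq\pi\preceq cH_0.
\label{pibound}
\end{equation}

\subsection{Derivatives of the one-loop term}

Let $\xi_i$ be any finite family of functions, $A_{xy}=\sum_i\xi_i(x)\xi_i(y)$ and $M=\max_xA_{xx}$. Let $\partial_i$ be the derivative with respect to $u$ in the fixed direction $\xi_i$. Then $\partial_iL=-2Lu\xi_iL$. The Minkowski and Cauchy-Schwarz inequalities and \eqref{pointwise} give
\begin{equation}
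\sum_i(\partial_iL)_{xy}^2\le4M\Big(\int_zL_{xz}|u_z|L_{zy}\Big)^2\le4M(Lu^2L)_{xy}(L^2)_{xy}\le cM(C-L)_{xy}.
\label{dL}
\end{equation}
The first derivative of $\pi$ is
\begin{equation}
\partial_i\pi=-\dg\partial_iL+2\xi_i(L\circ L)u+2u(L\circ L)\xi_i+4u(L\circ\partial_iL)u.
\end{equation}
We have $\|L^{1/2}\|\le1$ and $\|L^{1/2}u\|\le1$. The first term is controlled by \eqref{dL} and \eqref{hardy}, the next two by $\|L\circ L\|\le c$, and the last by \eqref{dL} and $\int_yC_{xy}^{3/2}\le c$. Therefore
\begin{equation}
\sum_i\|L^{1/2}(\partial_i\pi)v\|^2\le cMN^2,\qquad\text{and also}\qquad\sum_i\|L^{1/2}u\xi_iv\|^2\le Ma^2.
\label{first}
\end{equation}

For second derivatives we start from
\begin{equation}
\Lambda=\tfrac12\sum_i\partial_i^2L=-L(\dg A)L+4Lu(L\circ A)uL.
\end{equation}
Since $\|L\circ A\|\le M$, we have $\pm\Lambda\preceq5ML$ and $\frac12\sum_i\partial_i^2k_x=\int_yL_{xy}^2A_{yy}+O(Mk_x)$. Furthermore,
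\begin{equation}
\begin{split}
\tfrac12\sum_i\partial_i^2(u_xL_{xy}^2u_y)={}&A_{xy}L_{xy}^2+2\sum_i\big(\xi_i(x)u_y+u_x\xi_i(y)\big)L_{xy}\partial_iL_{xy}\\
&+u_xu_y\sum_i(\partial_iL)_{xy}^2+2u_xu_yL_{xy}\Lambda_{xy}.
\end{split}
\end{equation}
By \eqref{dL}, the second and third kernels are bounded in modulus by $cM(|u_x|+|u_y|)C_{xy}^{3/2}$ and $cM|u_xu_y|C_{xy}$. For the fourth, \eqref{schur} gives $\|L\circ\Lambda\|\le cM$. Using $\|uv\|\le a$ and \eqref{hardy}, we find
\begin{equation}
\tfrac12\sum_i(v,(\partial_i^2\pi)v)=\int_{x,y}L_{xy}^2\big(v_x^2A_{yy}+2v_xv_yA_{xy}\big)+O(MaN).
\label{second}
\end{equation}

\section{Residual of the one-loop metric}
\label{sec:residual}

We take $r=r(\sigma)$ and $g$ below a sufficiently small numerical constant, so that $\frac12\le r'\le2$. Our trial metrics are
\begin{equation}
Q=\hat P+\alpha(\sigma)H_0+\beta(\sigma),\qquad|\alpha|\le g^{3/2},\qquad|\beta|\le g^{3/2}\sigma.
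\label{trial}
\end{equation}
By \eqref{pibound}, they satisfy $\pm(Q^{-1}-L)\preceq cgL$. We choose $\xi_i=Ge_i$, so that $A=G^2$ and $\delta_i=\sqrt g\,\partial_i$. The residual becomes
\begin{equation}
\begin{split}
\mathcal R[Q]&=(\alpha'H_0+\beta')/r'+E,\\
E&=(\partial_r\hat P-1)+g(1+\alpha)\dg A-\frac{g^2}2\sum_i\partial_i^2\pi-g\sum_i(\partial_iQ)Q^{-1}(\partial_iQ).
\end{split}
\label{E}
\end{equation}
Here $\partial_iQ=2(1+\alpha)u\xi_i-g\partial_i\pi$. From $\partial_\sigma L=-L^2$ and \eqref{rprime} one obtains
\begin{equation}
\partial_r\hat P-1=\frac{2g^2c_3-g\dg L^2+4g\,u(L\circ L^2)u}{1+gc_2-2g^2c_3}.
\label{drP}
\end{equation}
Eqs.\ \eqref{first}, \eqref{second} and \eqref{drP} give the crude bound
\begin{equation}
\pm E\preceq c(1+M)H.
\label{crude}
\end{equation}

A sharper bound needs information about $G$. For the rest of this section we assume, at the given value of $\sigma$, the bootstrap hypothesis
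\begin{equation}
\pm\big(P[\Phi]-\hat P[\Phi]\big)\preceq g^{3/2}H[\Phi]\qquad\text{for all }\Phi.
\label{hyp}
\end{equation}
It will be established in section \ref{sec:weak}. We abbreviate $\omega=aN+g^{1/7}N^2$. For an operator, $O(\omega)$ means that its quadratic form on every $v$ is bounded in modulus by $c\omega$.

\subsection{The exact propagator}

Inverting $P$ with the help of \eqref{pibound} and \eqref{hyp} gives
\begin{equation}
Y=G-L=gL\pi L+L^{1/2}XL^{1/2},\qquad\|X\|\le cg^{3/2}.
\label{Y}
\end{equation}
Hence $\pm Y\preceq cgL$ and $Y^2\preceq cg^2L$, and \eqref{schur} gives $\|Y\circ Y\|\le cg^2$. At $\Phi=0$ the source vanishes and the exact propagator $G_0$ is translation invariant. Plancherel's identity then gives $\int_y(G_0-C)_{xy}^2\le cg^2$. By \eqref{dss} we obtain, for every $\Phi$,
\begin{equation}
M\le c,\qquad|Y_{xy}|\le C_{xy}+|(G_0-C)_{xy}|.
\label{Ypoint}
\end{equation}

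We next show that
\begin{equation}
\int_{x,y}v_x^2Y_{xy}^2\le cg^{8/7}N^2.
\label{Ysquare}
\end{equation}
For $\epsilon\ge1$ this follows from $(Y^2)_{xx}\le\epsilon^{-d}\|Y\|^2$. For $\epsilon<1$, let $R\ge1$. Take $\zeta_z(x)$ proportional to $(1-|x-z|/R)_+$, with the maximum distance on the torus, and normalize it by $\int_x\zeta_z^4=1$. Then $\|\zeta_z\|^2+\|\nabla\zeta_z\|^2\le cR^{3/2}$ and $\|\nabla(\zeta_z^2)\|^2\le cR^{-2}$. We insert
\begin{equation}
1=\int_z\zeta_z(x)^2\zeta_z(y)^2+\frac12\int_z\big(\zeta_z(x)^2-\zeta_z(y)^2\big)^2
\end{equation}
into the left-hand side of \eqref{Ysquare}. By the Sobolev inequality $\|f^2\|\le c(\|f\|^2+\|\nabla f\|^2)$, the first part contributes
\begin{equation}
\int_z\big(v^2\zeta_z^2,(Y\circ Y)\zeta_z^2\big)\le cg^2\int_z\|(v\zeta_z)^2\|\le cg^2R^{3/2}N^2.
\end{equation}
The second part contributes at most $c(R^{-2}+g^2)\|v\|^2$, by \eqref{Ypoint} and by \eqref{gradient} applied to $\zeta_0^2$. The choice $R=g^{-4/7}$ proves \eqref{Ysquare}.

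Finally, put $\theta_x=(\int_y(G-C)_{xy}^2)^{1/2}$. Since $(C-L)_{xy}^2\le C_{xy}^2-L_{xy}^2$, we have $\theta^2\le2\dg Y^2+2n$. It follows that
\begin{equation}
|A_{xy}-(C^2)_{xy}|\le c(\theta_x+\theta_y),\qquad\|\theta v\|\,\|v\|\le c\omega.
\label{theta}
\end{equation}

\subsection{Cancellations}

We evaluate the four terms of $E$ in turn. For the first, we expand the denominator in \eqref{drP} and use $\dg L^2=c_2-n$ with \eqref{hardy}. This gives
\begin{equation}
\partial_r\hat P-1=-g\dg L^2+4g\,u(L\circ L^2)u+g^2(c_2^2+2c_3)+O(g^2\omega).
\label{term1}
\end{equation}

For the second term, \eqref{Y} gives
\begin{equation}
\dg(A-L^2)=2g\dg(L^2\pi L)+2\dg(L^{3/2}XL^{1/2})+\dg Y^2.
\label{split}
\end{equation}
By \eqref{pointwise} we have $(L^2kL)_{xx}\le c_2\bar k_x$. Using also $u^2\preceq H$, we have
\begin{equation}
\big|(L^2u(L\circ L)uL)_{xx}\big|\le c_2(L^2u^2L^2)_{xx}^{1/2}(Lu^2L)_{xx}^{1/2}\le ck_x^{1/2}.
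\end{equation}
The first part of \eqref{split} is thus $O(gaN)$ by \eqref{hardy}. The second part is bounded with Hilbert-Schmidt norms,
\begin{equation}
\big|\Tr(v^2L^{3/2}XL^{1/2})\big|\le\|X\|\,\|L^{1/2}vL^{1/2}\|_{\rm HS}\,\|H^{1/2}vL^{3/2}\|_{\rm HS}\le cg^{3/2}N^2.
\end{equation}
Indeed, the squares of these two norms are $(v,(L\circ L)v)\le c_2N^2$ and
\begin{equation}
\Tr(vHvL^3)=\Tr(v^2L^2)+\frac12\int_{x,y}\Delta_{xy}(v_x-v_y)^2(L^3)_{xy}\le c_2N^2.
\end{equation}
The last part of \eqref{split} is bounded by \eqref{Ysquare}. Since $|\alpha|M\le cg^{3/2}$, we conclude that
\begin{equation}
(1+\alpha)\dg A=\dg L^2+O(g\omega).
\label{term2}
\end{equation}

For the third term we use \eqref{second}. Replacing $L_{xy}^2$ by $C_{xy}^2$ costs at most $c\int_xnv^2\le ca^2$. In the part with $A_{yy}$, we then replace $v_x^2$ by $v_y^2$ using \eqref{gradient}, and afterwards $A_{yy}$ by $c_2$ using \eqref{theta}. In the part with $A_{xy}$, we first replace $A_{xy}$ by $(C^2)_{xy}$ using \eqref{theta}, and afterwards $v_xv_y$ by $v_y^2$ using \eqref{gradient}. Each step costs $O(\omega)$, so that
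\begin{equation}
\tfrac12\sum_i\partial_i^2\pi=c_2^2+2c_3+O(\omega).
\label{term3}
\end{equation}

By \eqref{first}, the sum in the fourth term equals $4(1+\alpha)^2u(Q^{-1}\circ A)u+O(gaN+g^2N^2)$. We have $\pm(Q^{-1}-L)\preceq cgL$ and
\begin{equation}
\pm(A-L^2)=\pm(LY+YL+Y^2)\preceq gL^2+(1+g^{-1})Y^2\preceq cgL.
\end{equation}
Therefore \eqref{schur} gives $\|Q^{-1}\circ A-L\circ L^2\|\le cg(\|L\circ A\|+\|L\circ L\|)\le cg$, and
\begin{equation}
\sum_i(\partial_iQ)Q^{-1}(\partial_iQ)=4u(L\circ L^2)u+O(g\omega).
\label{term4}
\end{equation}

When \eqref{term1}, \eqref{term2}, \eqref{term3} and \eqref{term4} are inserted into \eqref{E}, all explicit terms cancel. The cancellation of $c_3$ is where the two-loop counterterm is needed. Restoring units, we have shown that \eqref{hyp} implies
\begin{equation}
|(v,Ev)|\le c_*\frac{g^2}\sigma\big(aN+g^{1/7}N^2\big),\qquad N^2=a^2+\sigma\|v\|^2,
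\label{sharp}
\end{equation}
with a numerical constant $c_*$, for every trial metric \eqref{trial}.

\section{Weak coupling}
\label{sec:weak}

We now prove theorem \ref{thm1}, with $K=84c_*$. We choose $g_0\le1$ so small that section \ref{sec:residual} applies and $Kg_0^{1/2}\le\frac12$. Fix $\lambda$ and the lattice, and call the given squared mass $\sigma_*$. The assumptions of the theorem then hold for all $\sigma\ge\sigma_*$.

\subsection{The limit of large mass}

In this subsection, constants may depend on $\lambda$ and the lattice, but not on $\Phi$. Let $\psi=\phi-\Phi$. The Brascamp-Lieb bound holds for every source, so $\langle e^{(f,\psi)}\rangle\le e^{\|f\|^2/2r}$. Hence $\langle\psi_x^{2j}\rangle=O(\sigma^{-j})$ as $\sigma\to\infty$. Integration by parts gives, for any $h$ and $f$,
\begin{equation}
\operatorname{Var}\big[(h,S_r^{(1)}[\phi])-(f,\psi)\big]=(h,\langle S_r^{(2)}\rangle h)-2(h,f)+(f,Gf).
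\end{equation}
The minimum over $f$ is $(h,\Sigma h)$, where $\Sigma=\langle S_r^{(2)}\rangle-P$. For $f=S_r^{(2)}[\Phi]h$, the left-hand side is the variance of $(h,3\lambda\Phi\psi^2+\lambda\psi^3)$. Thus $0\preceq\Sigma\preceq O(\sigma^{-2})\Phi^2+O(\sigma^{-3})$. By the definition of $r(\sigma)$,
\begin{equation}
P-\hat P=3\lambda\dg(G-L)+6\lambda^2\int_yC_{xy}^3+18\lambda^2\Phi(L\circ L)\Phi-\Sigma.
\end{equation}
The kernels of $G$, $L$ and $C$ are $O(\sigma^{-1})$. This first gives $\pm(P-H)\preceq O(\sigma^{-2})H$, then $G-L=O(\sigma^{-3})$, and finally
\begin{equation}
\pm(P-\hat P)\preceq O(\sigma^{-2})H_0+O(\sigma^{-3}).
\label{terminal}
\end{equation}
In particular, \eqref{hyp} holds for all sufficiently large $\sigma$.

\subsection{Barriers}

Suppose that \eqref{hyp} holds for all $\sigma\ge t$, where $t\ge\sigma_*$. For such $\sigma$ define
\begin{equation}
w=(\sigma/t)^{1/14},\qquad B=g^2\big(wH_0+\sigma/w\big),\qquad Q_\pm=\hat P\pm KB.
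\end{equation}
Since $g\le g_0w^{-7}$, both $Q_\pm$ are of the form \eqref{trial}, and $g^{1/7}\le1/w$. With $aN\le wa^2+N^2/w$, eq.\ \eqref{sharp} gives $|(v,Ev)|\le3c_*(v,Bv)/\sigma$ for either trial metric.

The two coefficients in $B$ are proportional to $\sigma^{d-4+1/14}$ and $\sigma^{d-3-1/14}$. Hence $\sigma\partial_\sigma B\preceq-B/14$. Using $r'\le2$ we obtain
\begin{equation}
\pm\mathcal R[Q_\pm]\preceq\Big(3c_*-\frac K{28}\Big)\frac B\sigma=0.
\end{equation}
Both coefficients decay more slowly than those in \eqref{terminal}, so $Q_-\preceq P\preceq Q_+$ for sufficiently large $\sigma$. The comparison principle carries these inequalities down to $\sigma=t$, where $B=g^2H$. This is \eqref{main1} at $\sigma=t$.

\subsection{Closing the bootstrap}

Let $t\ge\sigma_*$ be the smallest number such that \eqref{hyp} holds on $[t,\infty)$. It exists by \eqref{terminal} and by continuity in $\sigma$ at fixed $\Phi$. We have just seen that \eqref{main1} holds at $t$, so it remains to exclude $t>\sigma_*$.

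In that case consider $Q_\pm=\hat P\pm bH$ for $\sigma\le t$, with $b(\sigma)=Kg(t)^2+M'(t-\sigma)$. By \eqref{dss}, $M$ is bounded on $[\sigma_*,t]$ uniformly in $\Phi$, by a constant that may depend on the lattice. We have $\partial_\sigma(bH)=-M'H+b$. The crude bound \eqref{crude}, which does not use \eqref{hyp}, therefore gives $\pm\mathcal R[Q_\pm]\preceq0$ for large enough $M'$, as long as $b\le g^{3/2}$.

Since $b(t)\le\frac12g(t)^{3/2}$, this condition holds on an interval to the left of $t$. There the comparison principle yields $\pm(P-\hat P)\preceq bH\preceq g^{3/2}H$, which contradicts the minimality of $t$. Theorem \ref{thm1} is proved.

\section{Arbitrary coupling}
\label{sec:strong}

We turn to theorem \ref{thm2}. From now on $c$ may depend on $\lambda$, $\mu$ and $\bar\chi$. For $\sigma\ge1$, eq.\ \eqref{rprime} gives $|r'-1|\le c(g+g^2)$. Hence $s=r(\sigma)-r(1)-\mu$ equals $\sigma+O(\sqrt\sigma)$, uniformly in the lattice. By theorem \ref{thm1} and \eqref{pibound}, we can fix $\sigma\ge1$, depending only on $\lambda$ and $\mu$, such that $0\le s\le c$ and $\frac12H_\sigma\preceq P\preceq2H_\sigma$ at the bare mass $r(\sigma)$.

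Run the diffusion of section \ref{sec:flow} from the given $r$ and $\Phi$ up to $r+s=r(\sigma)$, and call the final expectation value $\Phi+\eta$. Along the way $0\preceq G^2\preceq\bar\chi G$. By \eqref{flow}, the initial $G$ thus lies between the mean of the final $G$ and $e^{\bar\chi s}$ times that mean. With $\tilde L=H_\sigma[\Phi+\eta]^{-1}$ this gives
\begin{equation}
\tfrac12\,\mathbb E\tilde L\preceq G\preceq2e^{\bar\chi s}\,\mathbb E\tilde L.
\label{sandwich}
\end{equation}
In particular $G[r,0]\preceq cC_\sigma$. Plancherel's identity and \eqref{dss} then give $\dg G^2\le c$ along every path. Since $d\Phi=G\,dZ$, we obtain
\begin{equation}
\mathbb E\eta_x=0,\qquad\mathbb E\eta_x^2\le c.
\end{equation}
Operator convexity of the inverse now gives $\mathbb E\tilde L\succeq(H_\sigma[\Phi]+c)^{-1}$. For the opposite bound, write an arbitrary $f$ as
\begin{equation}
f=H_\sigma[\Phi]h=(-\Delta+\sigma)h+3\lambda(\Phi+\eta)\Phi h-3\lambda\eta\Phi h.
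\end{equation}
Each of the operators $-\Delta+\sigma$, $3\lambda(\Phi+\eta)^2$ and $1$ is bounded above by $\tilde L^{-1}$. Hence
\begin{equation}
\|\tilde L^{1/2}f\|\le(h,(-\Delta+\sigma)h)^{1/2}+\sqrt{3\lambda}\,\|\Phi h\|+3\lambda\|\eta\Phi h\|.
\end{equation}
As $\Phi h$ is not random, $\mathbb E(f,\tilde Lf)\le c(h,H_\sigma[\Phi]h)=c(f,H_\sigma[\Phi]^{-1}f)$. Inserting both bounds into \eqref{sandwich}, and using $H_1\preceq H_\sigma\preceq\sigma H_1$, proves theorem \ref{thm2}.

\section{Divergence functional}
\label{sec:divergence}

The relative entropy of two members of the family is the Bregman divergence of $\Gamma$ \cite{F1}. With $h=\Phi-\Phi'$,
\begin{equation}
D[\Phi\|\Phi']=\Gamma[\Phi]-\Gamma[\Phi']-(\Gamma^{(1)}[\Phi'],h)=\int_0^1dt\,(1-t)\,(h,P[\Phi'+th]h).
\end{equation}
Replacing $\Gamma$ by the one-loop action \eqref{oneloop} defines $\hat D$. Replacing it by $S_\sigma$ gives the leading steepest descent expression of ref.\ \cite{F1}, now with a finite mass,
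\begin{equation}
D^{\rm cl}_\sigma[\Phi\|\Phi']=\frac12\|\nabla h\|^2+\frac\sigma2\|h\|^2+\frac\lambda4\int_xh^2\big(\Phi^2+2\Phi\Phi'+3\Phi'^2\big).
\end{equation}
The bounds on the metric hold for all fields, so they can be integrated along the segment from $\Phi'$ to $\Phi$. Under the assumptions of theorems \ref{thm1} and \ref{thm2}, respectively, we obtain
\begin{equation}
|D-\hat D|\le Kg^2D^{\rm cl}_\sigma,\qquad\qquad\kappa^{-1}D^{\rm cl}_1\le D\le\kappa D^{\rm cl}_1.
\label{Dbounds}
\end{equation}
These hold for every pair $\Phi,\Phi'$, however close or far apart. For $\Phi'=0$, the second bound places $\Gamma[\Phi]-\Gamma[0]$ between $S_1[\Phi]/\kappa$ and $\kappa S_1[\Phi]$.

\section{Continuum limit and connections}
\label{sec:continuum}

Fix $\lambda$ and $\mu$, and take a sequence of lattices with $\epsilon\to0$ and $\chi\le\bar\chi$. The side length is either fixed or tends to infinity. Let $\mathcal H^{\pm1}$ be the Sobolev spaces on the limiting torus or on $\mathbb R^d$, with norms $\|f\|_\pm^2=(f,(1-\Delta)^{\pm1}f)$. Test functions are smooth with compact support, and act on lattice fields by restriction.

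We normalize $W[0]=0$. Theorem \ref{thm2} gives $W[f]\le\frac\kappa2(f,C_1f)$. Along a subsequence, the variables $(f,\phi)$ therefore converge jointly in law, together with all exponential moments. We consider any such limit. Uniqueness of the limit, for which see ref.\ \cite{PW}, is not needed.

\begin{theorem}\label{thm3}
In the continuum limit, $W$ is real analytic on $\mathcal H^{-1}$, and $J\mapsto\Phi$ is a real analytic diffeomorphism of $\mathcal H^{-1}$ onto $\mathcal H^1$. The effective action is finite precisely on $\mathcal H^1$. Eq.\ \eqref{main2} and the second bound in \eqref{Dbounds} remain valid. The Fisher-Rao distance is complete. The Amari-Chentsov tensor, measured in the Fisher metric, and the Levi-Civita sectional curvature are uniformly bounded.
\end{theorem}

\subsection{Limit of the metric}

Let $J$ and $f$ be test functions. The lattice expectation values $\Phi_\epsilon=\int_0^1G[tJ]J\,dt$ are bounded in the lattice $\mathcal H^1$ norm, because $G\preceq\kappa C_1$. By the discrete Rellich theorem they converge locally in mean square, as step functions, to the continuum expectation value $\Phi$. Consider
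\begin{equation}
(f,H_1[\Phi_\epsilon]^{-1}f)=\sup_h\big\{2(f,h)-(h,H_1[\Phi_\epsilon]h)\big\}.
\end{equation}
Inserting test functions for $h$ shows that the lower limit is at least $(f,H_1[\Phi]^{-1}f)$. The maximizers are bounded in the lattice $\mathcal H^1$ norm. Along subsequences they converge locally in mean square, with weakly convergent gradients. Lower semicontinuity and Fatou's lemma then give the matching upper limit. Thus
\begin{equation}
\kappa^{-1}(f,H_1[\Phi]^{-1}f)\le(f,G[J]f)\le\kappa(f,H_1[\Phi]^{-1}f).
\label{cont}
\end{equation}

In particular $W[f]\le\frac\kappa2\|f\|_-^2$. The variables $(f,\phi)$ extend by continuity to $f\in\mathcal H^{-1}$, with $\langle|(f,\phi)|^j\rangle\le(c\sqrt j\,\|f\|_-)^j$. The power series of $e^W$ therefore converges on all of $\mathcal H^{-1}$. It follows that $W$ is real analytic, with derivative $\Phi[J]$ in the dual space $\mathcal H^1$. By the Sobolev inequality, $H_1[\Phi]:\mathcal H^1\to\mathcal H^{-1}$ is continuous in $\Phi$, with norm at most $c(1+\|\Phi\|_+^2)$. So \eqref{cont} extends to all $J,f\in\mathcal H^{-1}$.

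\subsection{Dual coordinates}

By \eqref{cont}, $G[J]$ is an isomorphism of $\mathcal H^{-1}$ onto $\mathcal H^1$, and its inverse obeys \eqref{main2}. The map $J\mapsto\Phi$ is thus a local analytic diffeomorphism, and it is injective by strict convexity of $W$.

Given $\Phi\in\mathcal H^1$, lift the path $t\Phi$ to a path $J(t)$ starting at $J=0$. For $t\le1$, its velocity $P\Phi$ has norm at most $c(1+\|\Phi\|_+^2)\|\Phi\|_+$. The lift therefore has a limit at the end of any interval of existence, and it continues up to $t=1$. This proves surjectivity.

Consequently $\Gamma$ is finite and analytic on $\mathcal H^1$, and the integration leading to the second bound in \eqref{Dbounds} applies. For any other distribution, $\Gamma[\Phi]\ge\sup_f\{(f,\Phi)-\frac\kappa2\|f\|_-^2\}=\infty$. The flat $e$- and $m$-connections of ref.\ \cite{F1} are now globally defined, with affine coordinates $J$ and $\Phi$.\footnote{We do not use the stronger assertion of ref.\ \cite{F1} that the density is linear in $\Phi$. The expression given there is the vacuum density times an affine function of $\phi$, which takes negative values for an unbounded field.}

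By \eqref{main2}, the Fisher-Rao distance is at least $\kappa^{-1/2}\|\Phi-\Phi'\|_+$. On bounded sets it is at most a multiple of $\|\Phi-\Phi'\|_+$. Hence it is complete.

\subsection{Non-metricity and curvature}

If $\|\Phi-\Phi'\|_+\le1$, the Sobolev inequality and $\Phi^2\le2\Phi'^2+2(\Phi-\Phi')^2$ give $H_1[\Phi]\preceq cH_1[\Phi']$. Take any $J$ and any $f$ with $(f,G[J]f)=1$, and put $\Phi(t)=\Phi[J+tf]$. As long as $\|\Phi(t)-\Phi(0)\|_+\le1$, eq.\ \eqref{cont} gives
\begin{equation}
\|\dot\Phi(t)\|_+^2\le\kappa\,(f,G[J+tf]f)\le c.
\end{equation}
This bound therefore holds for $|t|\le t_0$, with $t_0>0$ independent of $J$ and $f$. Integrating twice gives $\ln\langle e^{\pm t_0(f,\phi-\Phi)}\rangle\le c$ at the source $J$, which bounds the third absolute moment of $(f,\phi-\Phi)$. By H\"older's inequality,
\begin{equation}
\big|W^{(3)}[J](f_1,f_2,f_3)\big|\le c\prod_{i=1}^3(f_i,G[J]f_i)^{1/2}.
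\end{equation}
Up to sign conventions, $W^{(3)}$ is the Amari-Chentsov tensor, which measures the non-metricity of the two connections. For a Hessian metric, the Levi-Civita sectional curvature of the plane spanned by orthonormal $f_1,f_2$ is \cite{Shima}
\begin{equation}
\tfrac14\big[(T_{12},PT_{12})-(T_{11},PT_{22})\big],\qquad T_{ij}=W^{(3)}(f_i,f_j,\cdot).
\end{equation}
It is thus uniformly bounded as well. This completes the proof of theorem \ref{thm3}.

\section{Conclusions}
\label{sec:conclusions}

For $\phi^4$ theory in two and three dimensions with bounded susceptibility, the information geometry proposed in ref.\ \cite{F1} survives renormalization. Its metric is globally equivalent to the Hessian of the classical action with a finite mass, although the bare action has no continuum limit. The lower bound in \eqref{main2} is also an infrared bound, $G[J]\preceq\kappa(1-\Delta)^{-1}$, valid in an arbitrary source. At weak coupling, the one-loop formulas for the metric and the divergence functional have a relative error of two-loop order, uniformly over all field configurations.

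The constant $\kappa$ necessarily diverges at the critical point, and our estimate of it is too crude to say anything about critical exponents. The correlation inequalities \eqref{dss} restrict the proof to a field with one component. The comparison principle itself needs only a bound on $G$ at fixed cutoff, so it may also provide error estimates for other approximations to the functional renormalization group.

\end{document}
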